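# Quantum metrics on crossed products by exact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Austad, Kaad and Kyed proved that the crossed product of a compact quantum metric space by a group is again a compact quantum metric space, provided the group is amenable and its length function already defines a quantum metric on the group algebra. We show that their conclusion, and its version for spectral triples, hold for every countable exact group after an arbitrarily slowly growing perturbation of the length function. Conversely, either conclusion forces exactness, and bounded perturbations do not suffice even for metabelian groups. We also determine which length functions give these conclusions, and prove two theorems for unperturbed lengths on non-amenable groups.

## 1. Introduction

### Setting

Throughout, $\Gamma$ is a countable discrete group. A *length function* is a proper, symmetric, subadditive function $l:\Gamma\to[0,\infty)$ vanishing exactly at $e$. More generally, a *matrix length function* [AKK] is a selfadjoint-valued map $l:\Gamma\to M_n(\mathbb C)$ vanishing exactly at $e$, such that $s\mapsto l(gs)-l(s)$ is bounded for every $g$ and $(1+l^2)^{-1}$ vanishes at infinity.

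Let $\mathcal X$ be an operator system in a unital $C^*$-algebra $A$, with a $*$-invariant seminorm $L_{\mathcal X}$ vanishing at $1$. By [Ri] and [OR, Proposition 1.3], this pair is a *compact quantum metric space* if and only if
$$\{x: L_{\mathcal X}(x)\le1,\ \mu(x)=0\}$$
is totally bounded for one, equivalently every, state $\mu$. In that case any set on which $L_{\mathcal X}$ and $\mu$ are bounded is totally bounded. A unital spectral triple $(\mathcal A,H,D)$ is a *spectral metric space* if this holds for the seminorm $\|d(a)\|$, where $d(a)=[D,a]$.

Let $\alpha$ be an action of $\Gamma$ on $A\subseteq B(H)$. A finite sum $z=\sum z_g\lambda_g$ in the reduced crossed product acts on $\ell^2(\Gamma,H)$ by the matrix
$$z(s,t)=\alpha_s^{-1}(z_{st^{-1}}).$$
Put
$$\partial z=\big((l(s)-l(t))\otimes z(s,t)\big)_{s,t},\qquad L_l(z)=\|\partial z\|.$$
Thus $\partial$ is the commutator with the multiplication operator $D_l$. We call $l$ *metric* if $(\mathbb C\Gamma,L_l)$ is a compact quantum metric space.

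Suppose $\alpha$ preserves $\mathcal X$. Let $\mathsf N$ be a norm on $C_c(\Gamma)$ which is order-preserving on non-negative functions, for example an $\ell^p$-norm. The seminorm of [AKK] on $\mathcal X\rtimes_{\rm alg}\Gamma$ is
$$L(z)=\max\{L_l(z),L_H(z),L_H(z^*)\},\qquad L_H(z)=\mathsf N\big(g\mapsto L_{\mathcal X}(z_g)\big).\tag{1}$$

An action on a spectral triple is *equicontinuous* if it preserves $\mathcal A$ and $\sup_g\|d(\alpha_g(a))\|<\infty$ for all $a\in\mathcal A$. The tensor sum of $D_l$ and $D$ then defines the *crossed product triple* on $\mathcal A\rtimes_{\rm alg}\Gamma$. By [AKK, §5.2], its seminorm is within a factor $2$ of
$$\max\{L_l(z),L^D(z)\},\qquad L^D(z)=\big\|\big(d(z(s,t))\big)_{s,t}\big\|.\tag{2}$$
For the trivial action this triple is the external product.

We study two properties of the pair $(\Gamma,l)$.

* **(Q)** For every compact quantum metric space $(\mathcal X,L_{\mathcal X})$, every action preserving $\mathcal X$ and every order-preserving norm, (1) makes $\mathcal X\rtimes_{\rm alg}\Gamma$ a compact quantum metric space.
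* **(S)** For every equicontinuous action on a spectral metric space, the crossed product triple is a spectral metric space.

### Previous results

The main theorems of Austad, Kaad and Kyed [AKK] state that (Q) and (S) hold if $\Gamma$ is amenable and $l$ is metric. They extend work on $\mathbb Z$ and on virtually abelian groups [BMR, HSWZ, Kl1]. To my knowledge they remain the most general results giving (Q) or (S). Other work uses different seminorms, such as iterated commutators under a rapid decay hypothesis [CJ] or twisted triples for $\mathbb Z^d$ [La].

Length functions of bounded doubling are metric [CR], and this supplies the examples in [AKK]. Word lengths on hyperbolic groups are metric [OR], as are weakly geodesic hyperbolic lengths [Au] and word lengths on certain direct products [AK]. Klisse [Kl2] showed that no word length on $(\mathbb Z/2)\wr\mathbb F_d$, $d\ge 2$, is metric, and asked for an amenable example.

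Kaad [Ka] asked whether external products of spectral metric spaces are spectral metric spaces. He proved that this holds for his *matrix spectral metric spaces* (recalled in §4.3). Austad and Kyed [AK] showed that metric length functions on amenable groups give matrix spectral metric spaces, and that the standard word length on $\mathbb F_2$ does not.

### New results

A group is *exact* if $C_r^*(\Gamma)$ is an exact $C^*$-algebra. Exact groups include all amenable, hyperbolic and linear groups, and the class is closed under extensions [BO, GHW].

**Theorem 1.**

(a) *Let $\Gamma$ be exact, let $l_0$ be any length function, and let $\omega:\Gamma\to(0,\infty)$ tend to infinity. Then there is a length function $l$ with $l_0\le l\le l_0+\omega$ satisfying* (Q) *and* (S). *In particular, $l$ is metric.*

(b) *If some matrix length function on $\Gamma$ satisfies* (Q) *or* (S), *even just for trivial actions, then $\Gamma$ is exact.*

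The function in (a) is scalar, symmetric and subadditive. For instance, on $SL_n(\mathbb Z)$, on Klisse's groups, or on any finitely generated amenable group, one can arrange $|g|\le l(g)\le |g|+\varepsilon\log(1+|g|)$, where $|\cdot|$ is a word length.

**Theorem 2.** *For a matrix length function $l$ on any $\Gamma$, the following are equivalent:*

1. (Q);
2. (S);
3. (S) *for trivial actions;*
4. *the spectral triple of $l$ is a matrix spectral metric space;*
5. *for every $\varepsilon>0$ there are a finite $F\subseteq\Gamma$ and $C>0$ such that*
$$\|z\|\le\varepsilon L_l(z)+C\sum_{g\in F}\|z_g\|\qquad(k\ge1,\ z\in M_k\otimes\mathbb C\Gamma).\tag{E}$$

The next two theorems remove amenability without changing the length function.

**Theorem 3.** *Let $l$ be a metric matrix length function on any $\Gamma$. Let $(\mathcal A,H,D)$ be a matrix spectral metric space, or a spectral metric space with $\mathcal A$ commutative. Then the crossed product triple of every equicontinuous action is a spectral metric space.*

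**Theorem 4.** *Let $l$ be a word length on a non-elementary hyperbolic group, and let $\mathsf N$ be the $\ell^p$-norm, $1\le p\le\infty$. Then* (1) *gives a compact quantum metric space for all compact quantum metric spaces $\mathcal X$ and all actions preserving $\mathcal X$ if and only if $p<2$.*

By Theorems 2 and 4, the word-length triple of any non-elementary hyperbolic group has a non-metric external product with some spectral metric space. This answers Kaad's question negatively.

Finally, $\omega$ cannot be taken bounded in Theorem 1(a). The example also answers Klisse's question about amenable groups.

**Proposition 5.** *No length function at bounded distance from a word length on $(\mathbb Z/2)\wr\mathbb Z^2$ is metric.*

## 2. Inequality (E) implies (Q) and (S)

**Lemma 2.1.** *Let $L$ be a seminorm on a normed space, and let $B$ be a subset on which $L\le1$. Suppose that for every $\varepsilon>0$ there are finitely many linear maps $\Phi_i$ into normed spaces, with each $\Phi_i(B)$ totally bounded, such that*
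$$\|z\|\le\varepsilon L(z)+\sum_i\|\Phi_i z\|\quad\text{for all }z.$$
*Then $B$ is totally bounded.*

*Proof.* Partition $B$ into finitely many sets on each of which $\sum_i\|\Phi_i(z-z')\|\le\varepsilon$. Each has diameter at most $3\varepsilon$. ∎

The next lemma uses the dual coaction as in [AKK, §4.3].

**Lemma 2.2.** *If* (E) *holds, then it holds with the same constants for all $z\in A\rtimes_{\rm alg}\Gamma$, for every action on every unital $C^*$-algebra $A$.*

*Proof.* Compressing to finite-dimensional subspaces extends (E) to $B(K)\otimes\mathbb C\Gamma$ for every Hilbert space $K$. Apply it to
$$\tilde z=\sum_g(z_g\lambda_g)\otimes\lambda_g\quad\text{on }\ell^2(\Gamma,H)\otimes\ell^2(\Gamma).$$
This space is the direct sum over $r\in\Gamma$ of the reducing subspaces $\bigoplus_s H\delta_s\otimes\delta_{sr}$. On the $r$-th one, $\tilde z$ has matrix $z(s,t)$ and $\partial\tilde z$ has matrix $(l(sr)-l(tr))\otimes z(s,t)$. Since $z(s,t)=\alpha_r(z(sr,tr))$, the latter arises from $\partial z$ by reindexing and applying $\alpha_r$ entrywise. Hence $\|\tilde z\|=\|z\|$ and $L_l(\tilde z)=L_l(z)$. The coefficients of $\tilde z$ have norms $\|z_g\|$. ∎

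**(E) implies (Q).** Fix a state $\mu$ on $A$ and put
$$B=\{z\in\mathcal X\rtimes_{\rm alg}\Gamma: L(z)\le1,\ \mu(z_e)=0\}.\tag{3}$$
The $(g,e)$ entry of $\partial z$ gives
$$\|l(g)\|\,\|z_g\|\le L_l(z).\tag{4}$$
Also $L_{\mathcal X}(z_g)\le L(z)/\mathsf N(\delta_g)$. Therefore
$$\{z_g:z\in B\}\text{ is totally bounded for every }g\in\Gamma.\tag{5}$$
By Lemmas 2.1 and 2.2, $B$ is totally bounded. ∎

**(Q) implies (S).** This step is from [AKK]. The $(e,g^{-1})$ entry of the matrix defining $L^D(z)$ is $d(z_g)$. So the $*$-invariant seminorm (2) dominates (1) with $\mathsf N$ the supremum norm. The implication holds separately for each action. ∎

We record a special case of the crossed product for later use. Let $T$ be a $\Gamma\times\Gamma$ matrix with uniformly bounded entries in $M_k$, vanishing unless $st^{-1}$ lies in a fixed finite set. Let $\Gamma$ act on $\ell^\infty(\Gamma,M_k)$ by left translation, and define $\hat T$ in the algebraic crossed product by $\hat T_g(x)=T(x,g^{-1}x)$. Then $\hat T(s,t)$ is the function $r\mapsto T(sr,tr)$, so
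$$\|\hat T\|=\|T\|,\qquad L_l(\hat T)=\sup_r\|[l(\,\cdot\,r),T]\|,\qquad \|\hat T_g\|=\sup_{st^{-1}=g}\|T(s,t)\|.\tag{6}$$
Here and below, functions on $\Gamma$ act as multiplication operators.

## 3. Proof of Theorem 1(a)

By §2 it suffices to find $l$ satisfying (E). This is trivial for finite groups, so assume $\Gamma$ is infinite.

The seminorm $L_l$ controls the commutators with all right translates of $l$. We insert into $l$, at widely separated places, a dense family of finite pieces of slowly varying functions. Then $L_l$ controls the commutators with all slowly varying functions, and exactness turns this into (E). Symmetry and subadditivity tie the values of $l$ at $x$, $axb$ and $x^{-1}$ together, so the places must be chosen with care.

### 3.1 Choosing the places

Let $G^0=\Gamma\times\Gamma$ and $G=G^0\rtimes\langle\iota\rangle$, where the involution $\iota$ exchanges the factors. The group $G$ acts on the set $\Gamma$ by $(a,b)x=axb^{-1}$ and $\iota x=x^{-1}$.

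**Lemma 3.1.** *There is a sequence $r_n\to\infty$ in $\Gamma$ such that, for each $\gamma\in G$, the set*
$$E_\gamma=\{st^{-1}: s,t\in\Gamma,\ \gamma(tr_n)=sr_n\text{ for infinitely many }n\}$$
*is finite.*

*Proof.* Let $\Delta\trianglelefteq\Gamma$ be the subgroup of elements with finite conjugacy class. Write $G_r$ for the stabiliser of $r$. Let $Y\subseteq\{0,1\}^G$ be the set of subgroups $\Lambda=\lim G_{r_n}$, with $r_n\to\infty$, that satisfy $\Lambda\cap G^0\subseteq\Delta\times\Delta$. The set $Y$ is compact and conjugation invariant.

It is also non-empty. If $(a,b)\notin\Delta\times\Delta$, its fixed set $\{x:x^{-1}ax=b\}$ is empty or is a coset of the centraliser of $a$. In the second case $a$ and $b$ are conjugate, so $a\notin\Delta$ and the centraliser has infinite index. Points are also cosets of an infinite-index subgroup. By Neumann's lemma [Ne], finitely many cosets of infinite-index subgroups never cover a group. So some sequence $r_n\to\infty$ eventually avoids each of these fixed sets, and any limit point of $(G_{r_n})$ lies in $Y$.

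Choose $\Lambda=\lim G_{r_n}\in Y$, with $\Lambda\subseteq G^0$ if this is possible. If $\gamma(tr_n)=sr_n$ infinitely often, then
$$(s,e)^{-1}\gamma\,(t,e)\in\Lambda.\tag{7}$$

Suppose $\gamma=(a,b)\in G^0$ and $E_\gamma\neq\emptyset$. Then (7) gives $b\in\Delta$. Every element of $E_\gamma$ has the form $st^{-1}=a(tr_n)b^{-1}(tr_n)^{-1}$, so $E_\gamma$ is finite.

Suppose $\gamma\notin G^0$. If $\Lambda\subseteq G^0$, then $E_\gamma$ is empty by (7). Otherwise every member of $Y$ meets $G\setminus G^0$. By compactness, some finite $K\subseteq G\setminus G^0$ meets every member of $Y$. For each $t$, the group $\lim G_{tr_n}$ is conjugate to $\Lambda$, so some $\gamma_0\in K$ fixes $tr_n$ for all large $n$. Hence $E_\gamma\subseteq\bigcup_{\gamma_0\in K}E_{\gamma\gamma_0}$. This is finite because $\gamma\gamma_0\in G^0$. ∎

### 3.2 The length function

This step does not use exactness.

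**Proposition 3.2.** *There are a length function $l$ with $l_0\le l\le l_0+\omega$ and a pseudometric $\rho$ on $\Gamma$ such that:*

(i) *$\{st^{-1}:\rho(s,t)\le R\}$ is finite for every $R$;*

(ii) *$\|[u,z]\|\le L_l(z)$ for all $z\in M_k\otimes\mathbb C\Gamma$ and all bounded $u:\Gamma\to\mathbb R$ that are $1$-Lipschitz for $\rho$.*

*Proof. Step 1: a family of length functions.* Put $w(g)=\min\{\omega(g),\omega(g^{-1})\}^2/9$ and
$$m(g)=\Big(\inf\Big\{\sum_i w(g_i):g=g_1\cdots g_j,\ j\ge0\Big\}\Big)^{1/2}.$$
Since $\inf w>0$ and $w\to\infty$, both $m^2$ and $m$ are length functions. Also $3m\le\omega$. For $0\le a\le b$ we have $\sqrt{a^2+b^2}\le b+a/2$. Hence
$$2m(xy)+\min\{m(x),m(y)\}\le2m(x)+2m(y).\tag{8}$$

The function $N((a,b)\iota^j)=m(a)+m(b)$ on $G$ is symmetric and subadditive, and has finite sublevel sets. So
$$\sigma(x,y)=\min\{N(\gamma):\gamma y=x\}$$
is a pseudometric on $\Gamma$ with finite balls. It satisfies
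$$\sigma(x,x^{-1})=0,\qquad\sigma(xy,y)\le m(x),\qquad\sigma(xy,x)\le m(y).$$
Let $h\ge0$ be $1$-Lipschitz for $\sigma$, with $h(e)=0$. Then $h$ is symmetric, $h\le m$, and
$$h(xy)\le h(x)+h(y)+\min\{m(x),m(y)\}.$$
Put $l_1=l_0+2m$. By (8), $l=l_1+h$ is a length function between $l_0$ and $l_0+\omega$.

*Step 2: the pseudometric.* Take $(r_n)$ from Lemma 3.1. For fixed $s,t$, the numbers $\sigma(sr_n,tr_n)\le m(st^{-1})$ take finitely many values. Also $|l_1(sr_n)-l_1(r_n)|\le l_1(s)$. Passing to a diagonal subsequence, we obtain $\rho$ and $\beta$ such that, for all $s,t$,
$$\sigma(sr_n,tr_n)=\rho(s,t)\ \text{ for large }n,\qquad l_1(sr_n)-l_1(r_n)\to\beta(s).$$
Then $\rho$ is a pseudometric. If $\rho(s,t)\le R$, then $st^{-1}\in\bigcup_{N(\gamma)\le R}E_\gamma$. This proves (i).

*Step 3: the choice of $h$.* For each finite non-empty $Q\subseteq\Gamma$, choose a countable dense set of $\rho$-$1$-Lipschitz functions $Q\to[0,\infty)$. List all the resulting pairs as $(Q_j,u_j)$, each occurring infinitely often. Define
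$$h_{j,n}(x)=\max_{s\in Q_j}\big(u_j(s)-\sigma(x,sr_n)\big)_+.$$
This function is $1$-Lipschitz for $\sigma$ and vanishes outside the finite set
$$U_{j,n}=\{x:\sigma(x,Q_jr_n)\le\max u_j\}\supseteq Q_jr_n.$$
For fixed $j$ and large $n$, we have $h_{j,n}(sr_n)=u_j(s)$ on $Q_j$, and $U_{j,n}$ misses any prescribed finite set. Choose such indices $n_1<n_2<\cdots$ so that the sets $U_{j,n_j}$ are pairwise disjoint and miss $e$. Then $h=\sup_j h_{j,n_j}$ is as in Step 1, and
$$h(sr_{n_j})=u_j(s)\qquad(s\in Q_j).$$
Set $l=l_1+h$.

*Step 4: proof of* (ii). Fix a finite $Q$ and let $z_Q=(z_{st^{-1}})_{s,t\in Q}$. For every $r$, the matrix
$$\big((l(sr)-l(tr))z_{st^{-1}}\big)_{s,t\in Q}$$
is a submatrix of $\partial z$, so it has norm at most $L_l(z)$. Take $r=r_{n_j}$, along indices $j\to\infty$ with $Q_j=Q$ and $u_j\to(u+\|u\|_\infty)|_Q$. In the limit, $\|[\beta+u,z_Q]\|\le L_l(z)$. The same holds with $-u$ in place of $u$. Subtracting gives $\|[u,z_Q]\|\le L_l(z)$. Now take the supremum over $Q$. ∎

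### 3.3 Using exactness

Exactness is equivalent to property A ([Oz]; see [BO, Theorem 5.1.6]):

> For every finite $E\subseteq\Gamma$ and $\delta>0$, there are a finite $S\subseteq\Gamma$ and probability measures $p_s$ supported in $Ss$ such that $\|p_s-p_t\|_1\le\delta$ whenever $st^{-1}\in E$.

The principle that commutator estimates with Lipschitz functions give finite-propagation approximations is due to Špakula–Tikuisis [ST] and, under property A, Špakula–Zhang [SZ]. We prove the uniform estimate we need directly, by correlated sampling (compare [KT]).

Take $l$ and $\rho$ from Proposition 3.2 and fix $R>0$. Apply property A with $E=\{st^{-1}:\rho(s,t)\le R\}$ and $\delta=1/(2|E|)$.

Let $(X_i)_{i\in\Gamma}$ be independent exponential random variables of mean one. Let $c(s)\in Ss$ be the almost surely unique minimiser of $X_i/p_s(i)$. If $p_s(i)p_t(i)>0$, conditioning on $X_i$ gives
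$$\mathbb P(c(s)=c(t)=i)=\Big(\sum_j\max\Big\{\frac{p_s(j)}{p_s(i)},\frac{p_t(j)}{p_t(i)}\Big\}\Big)^{-1}\ge\frac{\min\{p_s(i),p_t(i)\}}{\sum_j\max\{p_s(j),p_t(j)\}}.$$
Summing over $i$, with $\theta=\frac12\|p_s-p_t\|_1$, we get
$$\mathbb P(c(s)=c(t))\ge\frac{1-\theta}{1+\theta}\ge1-2\theta.$$
So for each $s$, with probability at least $1/2$, the function $c$ is constant on the $\rho$-ball of radius $R$ about $s$.

Take independent uniform signs $(\epsilon_i)$, independent of $(X_i)$, and put
$$u(s)=\epsilon_{c(s)}\min\big\{1,\ R^{-1}\rho\big(s,\{t:c(t)\ne c(s)\}\big)\big\}.$$
If $c(s)=c(t)$, then $|u(s)-u(t)|\le\rho(s,t)/R$. Otherwise both $|u(s)|$ and $|u(t)|$ are at most $\rho(s,t)/R$. Thus $|u|\le1$ and $u$ is $(2/R)$-Lipschitz.

The kernel $\kappa(s,t)=\mathbb E\,u(s)u(t)$ satisfies $|\kappa|\le1$ and $\kappa(s,s)\ge1/2$. It vanishes unless $Ss\cap St\ne\emptyset$, that is, unless $st^{-1}\in S^{-1}S$.

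Let $W$ be multiplication by $\kappa(s,s)$, and let $\circ$ denote the entrywise product. For $z\in M_k\otimes\mathbb C\Gamma$,
$$Wz=\mathbb E\big(u[u,z]\big)+\kappa\circ z.$$
By Proposition 3.2(ii), the first term has norm at most $(2/R)L_l(z)$. Splitting the second term into its diagonals $st^{-1}=g$ bounds its norm by $\sum_{g\in S^{-1}S}\|z_g\|$. Since $\|W^{-1}\|\le2$,
$$\|z\|\le\frac4R L_l(z)+2\sum_{g\in S^{-1}S}\|z_g\|.$$
As $R$ is arbitrary, (E) holds. This proves Theorem 1(a). ∎

## 4. Proofs of Theorems 1(b) and 2

For a unit vector $\xi\in\mathbb C^k$, write $V_\xi:\ell^2(\Gamma)\to\mathbb C^k\otimes\ell^2(\Gamma)$ for the isometry $\zeta\mapsto\xi\otimes\zeta$. Let $\tau$ be the canonical trace on $C^*_r(\Gamma)$.

**Lemma 4.1.** *Suppose $l$ is metric and* (E) *fails. Then there are $M<\infty$ and $z_j\in M_{k_j}\otimes\mathbb C\Gamma$ with $\|z_j\|=1$, $L_l(z_j)\le M$ and*
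$$0<\eta_j:=\sup_{\|\xi\|=1}\max\{\|z_jV_\xi\|,\|z_j^*V_\xi\|\}\longrightarrow0.$$

*Proof.* Suppose (E) fails for $\varepsilon=1/M$. Letting $F\uparrow\Gamma$ and $C\to\infty$, we find $z_j$ with $\|z_j\|=1$, $L_l(z_j)\le M$ and $\|(z_j)_g\|\to0$ for every $g$.

Take any unit vectors $\xi_j$, and put $f_j=V_{\xi_j}^*z_j^*z_jV_{\xi_j}\in\mathbb C\Gamma$. Then $0\le f_j\le1$, and $L_l(f_j)\le2M$ by the Leibniz rule. Since $l$ is metric, $\{f_j\}$ is totally bounded.

Fix a unit vector $v\in\mathbb C^n$. Applying $\partial z_j$ to $v\otimes\xi_j\otimes\delta_e$ gives
$$\sum_g\|l(g)v\|^2\,\|(z_j)_g\xi_j\|^2\le M^2.$$
Since $\|l(g)v\|\to\infty$ as $g\to\infty$, and each coefficient tends to zero with $j$, we obtain
$$\tau(f_j)=\sum_g\|(z_j)_g\xi_j\|^2\to0.$$
The trace is faithful, so every limit point of $(f_j)$ is zero. Hence $\|z_jV_{\xi_j}\|^2=\|f_j\|\to0$. The same argument applies to $z_j^*$. ∎

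### 4.1 Property (S) for trivial actions implies (E)

Taking $\mathcal A=\mathbb C$ shows that $l$ is metric. Suppose (E) fails, and take $z_j,\eta_j$ from Lemma 4.1.

Let $\mathcal A$ be the unitisation of the algebraic direct sum $\bigoplus_j M_{k_j}$, and let $\chi$ be the character killing the direct sum. Choose a finite $\frac12$-net $\mathcal N_j$ in the unit sphere of $\mathbb C^{k_j}$, and put
$$H=\bigoplus_j\bigoplus_{\xi\in\mathcal N_j}(\mathbb C^{k_j}\oplus\mathbb C).$$
On the $(j,\xi)$ summand, let $a=c1+(a_i)_i$ act as $c1+(a_j\oplus0)$, and set
$$D=\eta_j^{-1}\begin{pmatrix}2&\xi\\ \xi^*&2\end{pmatrix},\qquad\text{so that}\qquad d(a)=\eta_j^{-1}\begin{pmatrix}0&-a_j\xi\\ \xi^*a_j&0\end{pmatrix}.$$
On this summand $D\ge\eta_j^{-1}$, so $D$ has compact resolvent. If $\|d(a)\|\le1$, then $\|a_j\|\le2\eta_j$ for all $j$. Hence $\{a:\|d(a)\|\le1,\ \chi(a)=0\}$ is totally bounded, and $(\mathcal A,H,D)$ is a spectral metric space.

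View $z_j$ as an element of the $j$-th summand of $\mathcal A\otimes\mathbb C\Gamma$. The formula for $d$ gives $L^D(z_j)\le1$. Also $L_l(z_j)\le M$ and $(\chi\otimes\tau)(z_j)=0$. But $\|z_i-z_j\|=1$ for $i\ne j$. So the external product is not a spectral metric space, a contradiction. ∎

Together with §2, this shows that conditions 1, 2, 3 and 5 of Theorem 2 are equivalent.

### 4.2 Inequality (E) implies exactness

Write $R=C^*_r(\Gamma)$, and let $J$ be a closed ideal in a $C^*$-algebra $A$, which we may assume unital. Consider the quotient maps
$$\pi:A\otimes_{\min}R\to\frac{A\otimes_{\min}R}{J\otimes_{\min}R},\qquad q:A\otimes_{\min}R\to(A/J)\otimes_{\min}R.$$
We must show $\ker q\subseteq\ker\pi$. By density and the $C^*$-identity, it suffices to prove $\|\pi(x)\|\le\|q(x)\|$ for selfadjoint $x\in A\otimes\mathbb C\Gamma$.

The derivation $\partial$ is closable, since each entry of $\partial z$ depends continuously on $z$. Inequality (E) holds on $A\otimes\mathbb C\Gamma$ by Lemma 2.2, and passes to the domain of the closure. By the power series and Duhamel's formula, this domain contains $e^{itx}$, with $\|\partial e^{itx}\|\le|t|L_l(x)$. By Fourier inversion it contains $f(x)$ for every $f\in C_c^\infty(\mathbb R)$.

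Let such an $f$ vanish on the spectrum of $q(x)$, and put $y=f(x)$. Then $q(y)=0$, so all Fourier coefficients $y_g$ lie in $J$. For an approximate unit $(e_i)$ of $J$, (E) gives
$$\|y((1-e_i)\otimes1)\|\le\varepsilon\|\partial y\|+C\sum_{g\in F}\|y_g(1-e_i)\|.$$
The sum tends to zero and $\varepsilon$ is arbitrary. Hence $y\in J\otimes_{\min}R$, that is, $f(\pi(x))=0$. So the spectrum of $\pi(x)$ is contained in that of $q(x)$, as required. ∎

Together with §2 and §4.1, this proves Theorem 1(b).

### 4.3 Matrix spectral metric spaces

We use Kaad's definition in the form given in [AK, §2]. Maps are applied entrywise to matrices. A triple is a *matrix spectral metric space* if both of the following hold, uniformly in $k$ and $a\in M_k(\mathcal A)$:

* $\operatorname{dist}(a,M_k(\mathbb C))\le C\|d(a)\|$ for some constant $C$;
* for each $\varepsilon>0$ there are a unital complete isometry $I$ and a finite-rank unital completely positive map $\Phi$, from $\mathcal A$ to a common operator system, with $\|I(a)-\Phi(a)\|\le\varepsilon\|d(a)\|$.

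Such a triple is a spectral metric space [Ka]. Expanding $\Phi$ in a basis of its range gives, for each $\varepsilon>0$, finitely many bounded functionals $\mu_i$ with
$$\|a\|\le\varepsilon\|d(a)\|+\sum_i\|(\mathrm{id}\otimes\mu_i)(a)\|\qquad(k\ge1,\ a\in M_k(\mathcal A)).\tag{M}$$

*Condition 4 implies* (E). Otherwise Lemma 4.1 applies. Its elements satisfy $\|(\mathrm{id}\otimes\mu)(z_j)\|\le\|\mu\|\eta_j\to0$ for every bounded functional $\mu$. This contradicts (M) for $\varepsilon<1/M$.

(E) *implies condition 4.* The first requirement follows from (E) applied to $z-z_e$, together with (4).

For the second, take $F,C$ from (E). By §4.2, $\Gamma$ has property A. Apply it to $F$ and a small $\delta$, and put
$$\kappa(s,t)=\sum_i\sqrt{p_s(i)p_t(i)}.$$
This kernel is positive definite, equals $1$ on the diagonal, and vanishes unless $st^{-1}\in S^{-1}S$. It satisfies $|1-\kappa(s,t)|\le\delta$ when $st^{-1}\in F$. Thus $\Phi(z)=\kappa\circ z$ is a finite-rank unital completely positive map $\mathbb C\Gamma\to B(\ell^2(\Gamma))$.

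For $z\in M_k\otimes\mathbb C\Gamma$, put $T=z-\kappa\circ z$. Then $[l(\cdot\,r),T]=(1-\kappa)\circ[l(\cdot\,r),z]$ has norm at most $2L_l(z)$. By (6) and Lemma 2.2,
$$\|z-\Phi(z)\|\le2\varepsilon L_l(z)+C\delta\sum_{g\in F\setminus\{e\}}\|z_g\|.$$
By (4), this is at most $3\varepsilon L_l(z)$ for small $\delta$. Taking $I$ to be the inclusion completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

For trivial actions, compare the treatment of products in [Ka, AK]. The additional ingredient here is the Peter–Weyl theorem.

We use the following observation twice:

$(*)$ If a functional $\phi$ satisfies $|\phi(a)|\le\delta\|d(a)\|$ on $\mathcal A$, then $\|(\mathrm{id}\otimes\phi)(a)\|\le\delta\|d(a)\|$ on every $M_k(\mathcal A)$.

Indeed, $\phi$ factors through a functional of norm at most $\delta$ on the operator space $d(\mathcal A)$, and the norm of a functional equals its completely bounded norm.

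*Step 1:* (M) *holds.* Only the commutative case needs proof. Since the triple is metric, its characters have a finite $\varepsilon$-net $(\mu_i)$ for the distance $\sup_{\|d(a)\|\le1}|\mu(a)-\nu(a)|$. The norm of $a\in M_k(\mathcal A)$ is the supremum of $\|(\mathrm{id}\otimes\chi)(a)\|$ over characters $\chi$. So $(*)$ gives (M).

*Step 2: the $\mu_i$ can be taken in a finite-dimensional $\Gamma$-invariant space.* Let $A$ be the closure of $\mathcal A$. By equicontinuity, the orbit of each $a\in\mathcal A$ is totally bounded. By density the same holds for $a\in A$. By Arzelà–Ascoli, the point-norm closure $K$ of $\alpha(\Gamma)$ in $\operatorname{Aut}(A)$ is a compact group (compare [BMR]).

By Peter–Weyl, $K$ has an approximate identity $(\varphi_j)$ of probability densities that are coefficients of finite-dimensional representations. For $\mu\in A^*$, put
$$\mu^{(j)}(a)=\int_K\varphi_j(\theta)\,\mu(\theta(a))\,d\theta.$$
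Each $\mu^{(j)}$ lies in a finite-dimensional invariant subspace of $A^*$. These functionals are uniformly bounded, agree with $\mu$ at $1$, and converge pointwise to $\mu$. Since the triple is metric, they converge uniformly on $\{a:\|d(a)\|\le1\}$.

By $(*)$, we may replace each $\mu_i$ in (M) by some $\mu_i^{(j)}$, at the cost of doubling $\varepsilon$. Expanding in a basis and rescaling, we may assume that the $\mu_i$ form a basis of a finite-dimensional invariant subspace.

*Step 3: conclusion.* Write $\mu_i\circ\alpha_s^{-1}=\sum_j u_{ij}(s)\mu_j$. The matrices $u(s)$ and $v(s)=u(s)^{-1}=u(s^{-1})$ are uniformly bounded. For $z\in\mathcal A\rtimes_{\rm alg}\Gamma$, put
$$Z_i=\big(\mu_i(z(s,t))\big)_{s,t},\qquad f_i(z)=\sum_g\mu_i(z_g)\lambda_g\in\mathbb C\Gamma.$$
Then
$$Z_i=\sum_j u_{ij}f_j(z),\qquad f_i(z)=\sum_j v_{ij}Z_j,$$
where $u_{ij}$ and $v_{ij}$ act by multiplication. Applying (M) to the finite submatrices of $z$ and using the first identity gives
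$$\|z\|\le\varepsilon L^D(z)+C\sum_j\|f_j(z)\|.$$
The operators $v_{ij}$ commute with $D_l$, and $\|[D_l,Z_j]\|\le\|\mu_j\|L_l(z)$. So the second identity gives $L_l(f_i(z))\le C'L_l(z)$. The constants $C,C'$ do not depend on $z$.

Define $B$ as in (3), using the seminorm (2). By (5), $\tau(f_i(z))=\mu_i(z_e)$ is bounded on $B$. Since $l$ is metric, each $f_i(B)$ is totally bounded. Lemma 2.1 finishes the proof. ∎

## 6. Proof of Theorem 4

Write $l(g)=|g|$ and use the right-invariant metric $|st^{-1}|$. Let $S_m$ be the sphere of radius $m$ about $e$, and let $P_m$ be the corresponding projection. Put $(s|t)=\frac12(|s|+|t|-|st^{-1}|)$.

By hyperbolicity there is $\delta$ with the following property: on any geodesics from $e$ to $s$ and from $e$ to $t$, the points at distance $j\le(s|t)$ from $e$ are within $\delta$ of each other. Fix a geodesic $s[0],\dots,s[|s|]$ from $e$ to each $s$.

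Ozawa and Rieffel [OR, §4] proved that there is $C_0$ such that, for all $m,n$,
$$\|P_mfP_n\|\le C_0\|f\|_2\quad\text{if }f\in\mathbb C\Gamma\text{ is supported on one sphere}.\tag{9}$$
We need a version without the support condition.

**Lemma 6.1.** *For $1\le q<2$ there is $C_q$ such that $\|P_mfP_n\|\le C_q\|f\|_q$ for all $f\in\mathbb C\Gamma$ and all $m,n$.*

*Proof.* Let $V$ be the cardinality of a ball of radius $\delta+1$. Fix $E\subseteq\Gamma$ of finite cardinality $K\ge1$. For $X\subseteq S_m$ and $Y\subseteq S_n$, let $\nu(X,Y)$ be the number of pairs $(s,t)\in X\times Y$ with $st^{-1}\in E$. We claim that
$$\nu(X,Y)\le2V\sqrt{K|X||Y|}.\tag{10}$$

Fix a real $N>0$. Call $(s,t)$ *light* if at most $N$ elements $t'\in Y$ satisfy $(s|t')\ge(s|t)$, and *heavy* otherwise. Each $s$ belongs to at most $N$ light pairs.

Now count the heavy pairs with $st^{-1}=g$ fixed. The integers $j=\lfloor(s|t)\rfloor$ and $i=\lfloor m-(s|t)\rfloor$ depend only on $m,n,g$. The point $w=s[j]$ is within $\delta$ of $t'[j]$ for more than $N$ elements $t'\in Y$. By double counting, there are at most $V|Y|/N$ possible points $w$.

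The point $ws^{-1}$ lies on a geodesic from $e$ to $s^{-1}$, at distance $m-j\in\{i,i+1\}$ from $e$. Since $(s^{-1}|g^{-1})=m-(s|t)\ge i$, it is within $\delta+1$ of $g^{-1}[i]$. So $w$ and $g$ leave at most $V$ possibilities for $(s,t)$. Therefore
$$\nu(X,Y)\le N|X|+V^2K|Y|/N,$$
and optimising $N$ gives (10).

Let $\xi\in\ell^2(S_m)$ and $\eta\in\ell^2(S_n)$ be non-negative unit vectors. Put $X_a=\{\xi>a\}$ and $Y_b=\{\eta>b\}$. Then
$$\langle\xi,1_E*\eta\rangle=\int_0^\infty\!\!\int_0^\infty\nu(X_a,Y_b)\,da\,db,\qquad\int_0^\infty a|X_a|\,da=\int_0^\infty b|Y_b|\,db=\tfrac12.$$
Since $\nu(X,Y)\le K\min\{|X|,|Y|\}$, the regions $b\le a/K$ and $a\le b/K$ each contribute at most $1/2$. On the remaining region substitute $b=ya$. By (10) and Cauchy–Schwarz, it contributes at most $2V\sqrt K\int_{1/K}^K dy/(2y)$. Hence
$$\Big\|P_m\sum_{g\in E}\lambda_g\,P_n\Big\|\le1+2V\sqrt K\log K.$$

Finally, order the support of $f$ by decreasing $|f|$ and split it into consecutive blocks of sizes $1,2,4,\dots$. On block $i\ge 0$ we have $|f|\le2^{-i/q}\|f\|_q$. The series $\sum_i2^{-i/q}(1+2Vi\,2^{i/2})$ converges because $q<2$. ∎

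### The case $p<2$

Fix $q\in(p,2)$ and a state $\mu$ on $A$. Choose $c$ with $\|x-\mu(x)1\|\le cL_{\mathcal X}(x)$ for all $x\in\mathcal X$. Let $L(z)\le1$.

Applying $\mu$ to the row of $\partial z$ indexed by $e$ gives $\sum_g|g|^2|\mu(z_g)|^2\le1$. The numbers $b_g=\|z_g-\mu(z_g)1\|$ satisfy $\|b\|_p\le c$, and $b_g\le2/|g|$ by (4).

For an integer $R\ge1$, let $z'=\sum_{|g|>R}z_g\lambda_g$. The norm of an operator matrix is at most the norm of the scalar matrix formed by the norms of its entries, and $\|z_g\|\le|\mu(z_g)|+b_g$. Apply (9) sphere by sphere, with Cauchy–Schwarz, to the first summand. Apply Lemma 6.1 to the second. This gives
$$\sup_{m,n}\|P_mz'P_n\|\le C_0R^{-1/2}+C_q\,c^{p/q}(2/R)^{1-p/q}=:\theta_R,$$
and $\theta_R\to0$ as $R\to\infty$.

We now use the cutoff of [OR, §2]. Put $z^{[j]}=\sum_mP_{m+j}zP_m$, so that $\|z^{[j]}\|=\sup_m\|P_{m+j}zP_m\|$. The function $\phi(t)=\sum_{|j|>N}j^{-1}e^{-ijt}$ has norm at most $\sqrt{2/N}$ in $L^2(dt/2\pi)$. Comparing entries shows that
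$$z-\sum_{|j|\le N}z^{[j]}=\int_0^{2\pi}\phi(t)\,e^{itD_l}(\partial z)e^{-itD_l}\,\frac{dt}{2\pi}.$$
By homogeneity, every $z$ therefore satisfies
$$\|z\|\le\Big(\sqrt{2/N}+(2N+1)\theta_R\Big)L(z)+(2N+1)\sum_{|g|\le R}\|z_g\|.$$
Choose $N$ large, then $R$ large, and apply (5) and Lemma 2.1.

### The case $p\ge2$

The construction is a multiscale version of the sphere projections used for $\mathbb F_2$ in [AK].

There are $v>1$ and $c\ge1$ with $c^{-1}v^k\le|S_k|\le cv^k$. The upper bound is Coornaert's theorem [Co], and the lower bound follows from submultiplicativity. Below, implied constants depend only on the Cayley graph.

For all $w,r\in\Gamma$,
$$\sum_{s:\,|sw^{-1}|=k}\big(|sr^{-1}|-k-|wr^{-1}|\big)^2=O(v^k).\tag{11}$$
To see this, translate so that $w=e$. The summand is then $4(s|r)^2$. If $(s|r)\ge j$, then $s$ lies within $k-j+\delta$ of $r[j]$, which leaves $O(v^{k-j})$ choices. Summing over $j$ proves (11).

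Fix $m$. For $1\le k\le m$, partition $S_m$ into the sets $C_w=\{s\in S_m:s[m-k]=w\}$, where $w\in S_{m-k}$. Define block-diagonal operators
$$T_k=v^{-k}\sum_w 1_{C_w}1_{C_w}^*,$$
where $1_{C_w}$ is regarded as a vector in $\ell^2(\Gamma)$. Each $C_w$ lies in the sphere of radius $k$ about $w$. Subtracting a constant from $l(\cdot\,r^{-1})$ on each block and using (11), we get
$$\|[l(\cdot\,r^{-1}),T_k]\|\le2v^{-k}\max_w|C_w|^{1/2}\,O(v^{k/2})=O(1).$$
For $\xi=|S_m|^{-1/2}1_{S_m}$, Cauchy–Schwarz gives
$$\langle\xi,T_k\xi\rangle\ge v^{-k}|S_m|/|S_{m-k}|\ge c^{-2}.$$

Let $T=\frac1m\sum_{k=1}^mT_k$ and $z^{(m)}=\hat T$. By (6), this selfadjoint element has $\|z^{(m)}\|\ge c^{-2}$ and $L_l(z^{(m)})=O(1)$. Its coefficients are functions supported in $S_m$. Since $T_k(s,t)=0$ for $|st^{-1}|>2k$, they vanish for $|g|>2m$ and satisfy
$$\|z^{(m)}_g\|=O(v^{-|g|/2}/m).$$

Let $\mathcal X=C_c(\Gamma)+\mathbb C1\subseteq\ell^\infty(\Gamma)$, with the translation action and the seminorm
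$$L_{\mathcal X}(x)=\sup_s(1+|s|)^{1/2}|x(s)-x(\infty)|.$$
This is a compact quantum metric space, and
$$\sum_gL_{\mathcal X}(z^{(m)}_g)^2=O\Big(\frac{1+m}{m^2}\sum_{i\le2m}|S_i|v^{-i}\Big)=O(1).$$
So $L(z^{(m)})$ is bounded for every $p\ge2$, and the state $z\mapsto z_e(\infty)$ vanishes on $z^{(m)}$. Every Fourier coefficient of $z^{(m)}$ tends to zero, so a convergent subsequence would have limit zero. This is impossible because $\|z^{(m)}\|\ge c^{-2}$. Hence the crossed product is not a compact quantum metric space. ∎

## 7. Proof of Proposition 5

We use Klisse's averages of lamp switches and his detour estimate [Kl2]. A planar packing bound replaces the geometry of the tree.

Write elements of $\Gamma=(\mathbb Z/2)\wr\mathbb Z^2$ as $\gamma=(\eta,p)$, where $\eta\subseteq\mathbb Z^2$ is the finite set of lit lamps and $p\in\mathbb Z^2$ is the position. Left multiplication by $a_x=(\{x\},0)$ switches the lamp at $x$. Let $l$ be any word length, and let $|\cdot|$ be the supremum norm on $\mathbb Z^2$.

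There is a constant $C$ such that
$$|l(a_x\gamma)-l(\gamma)|\le C|x-y|\qquad\text{for all }y\in\eta\cup\{0\},\ y\ne x.\tag{12}$$
Indeed, a geodesic word for $\gamma$ has a prefix $\pi$ whose position $p'$ is within a bounded distance of $y$. Inserting a word for $\pi^{-1}a_x\pi=a_{x-p'}$ after this prefix produces $a_x\gamma$, at a cost of $O(1+|x-y|)$. The same argument applies with $\gamma$ and $a_x\gamma$ exchanged.

Let $Q=\{1,\dots,R\}^2$ and $f_R=R^{-2}\sum_{x\in Q}\lambda_{a_x}$. The $a_x$, $x\in Q$, generate a finite group, so $\|f_R\|=1$. We have $\partial f_R=V-V^*$, where
$$V\delta_\gamma=R^{-2}\sum_{x\in\eta\cap Q}\big(l(a_x\gamma)-l(\gamma)\big)\delta_{a_x\gamma}.$$

For $x\in\eta\cap Q$, let $r_x\le R$ be the distance from $x$ to $(\{0\}\cup(\eta\cap Q))\setminus\{x\}$. The open squares of side $r_x$ centred at the points $x$ are disjoint and lie in a square of side $2R$. Hence $\sum_xr_x^2\le4R^2$.

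By (12), every column of $V$ has squared norm at most $4C^2R^{-2}$. Every row has at most $R^2$ non-zero entries. Cauchy–Schwarz in each row gives $\|V\|\le2C$, so $L_l(f_R)\le4C$.

Since $\|f_R\|=1$, the sequence $L_l(f_R)$ remains bounded if $l$ is changed by a bounded function. Also $\tau(f_R)=0$. The Fourier coefficients of $f_R$ tend to zero while $\|f_R\|=1$, so $(f_R)$ has no convergent subsequence. Thus no such length function is metric. ∎
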